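\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\field}{\mathbb F}
\newcommand{\Rat}{\mathbb Q}
\newcommand{\Aa}{\mathcal A}
\DeclareMathOperator{\lin}{\mathsf{Lin}}
\DeclareMathOperator{\length}{\mathsf{length}}
\DeclareMathOperator{\csum}{\mathsf{sum}}
\DeclareMathOperator{\lead}{\mathsf{lead}}
\newcommand{\poly}{\mathrm{poly}}

\title{Leading Coefficients, Finite Length\\ and Weighted Register Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boja\'nczyk, Fijalkow, Klin and Moerman proved that equivalence of weighted
orbit-finite automata, over equality or ordered atoms, is decidable in
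exponential time, and in polynomial time when the atom dimension is fixed.
We give a simpler proof. The hard part of the theorem is a bound on chains of
equivariant subspaces. We obtain it from a two-paragraph argument about leading
coefficients, which shows that each additional coordinate of an increasing tuple
at most doubles the length of such chains. The argument works over every field,
and for ordered atoms its bound is optimal.
\end{abstract}

\section{Introduction}

Equivalence of finite weighted automata over a field can be decided in
polynomial time, by a method that goes back to Sch\"utzenberger~\cite{Sch}.
The vectors reached by words of length less than $i$ span a subspace $V_i$, and
the chain
\[
  V_0\subseteq V_1\subseteq V_2\subseteq\cdots
\]
cannot grow more times than there are states. Inequivalent automata therefore
differ on a short word.

Boja\'nczyk, Fijalkow, Klin and Moerman~\cite[Thm.~3.5]{BFKM} extended this
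method to automata whose states store atoms, that is, data values which can be
compared for equality or for order. The spaces $V_i$ may now have infinite
dimension, but they are \emph{equivariant}: they are closed under automorphisms
of the atoms. The difficulty is to prove that chains of equivariant subspaces
are still short. This is known as the \emph{finite length property}.

The proof in~\cite[Sec.~4.1]{BFKM} is built on \emph{cogs}, which are
alternating sums of $2^k$ increasing $k$-tuples. One induction extracts a cog
from any nonzero vector. A second one, along a lexicographic order, shows that
cogs span the common kernel of $k$ projections. A third one, using additivity of
length, bounds chains by $(k+1)!$ per orbit.

Yang, Boja\'nczyk and Klin~\cite{YBK} give two further proofs. One extends cogs
to a much larger class of atoms. The other uses representations of finite
groups; it needs characteristic zero and does not apply to ordered atoms. They
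also point to earlier proofs for equality atoms in~\cite[Thm.~3.9]{ER} and, over
the complex numbers, in~\cite[Prop.~6.1.6]{SS}. Ghosh and
Lasota~\cite[Thm.~27]{GL} exclude infinite ascending chains by means of an
equivariant Hilbert basis theorem, which rests on well-quasi-orders. This gives
decidability, but not the bound on the running time.

In this paper we reprove the equivalence theorem of~\cite{BFKM}, for both kinds
of atoms and all fields. We group the terms of a vector by their last atom, and
treat the result like a polynomial whose coefficients are vectors with one
coordinate fewer. Two observations then suffice:
\begin{enumerate}
\item the leading coefficient can be isolated by moving the largest atom up;
\item if the coefficients add up to zero, then the leading coefficient can be
      moved down and merged with the next one.
\end{enumerate}
They form the proof of Lemma~\ref{lem:key}, which replaces the whole analysis of
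cogs and gives the bound $2^k$ per orbit.

The ingredients have precedents. Moving one atom and subtracting is used
in~\cite[Ex.~4.2 and Claim~4.6]{BFKM}, and for a single coordinate our argument
is essentially that example. Summing the coefficients is one of the $k$
projections mentioned above. Cancelling a leading coefficient comes from the
textbook proof of Hilbert's basis theorem. Our contribution is the use of the
second observation to treat one coordinate at a time. We claim no priority for
the value $2^k$, which can also be obtained with cogs (cf.~\cite{YBK}). The
passage from ordered to equality atoms, and from short chains to an algorithm,
follows~\cite[Cor.~4.9 and Sec.~5]{BFKM}; we include the proofs.

Section~\ref{sec:sets} fixes the terminology, and Section~\ref{sec:automata}
states the theorem. Section~\ref{sec:length} contains the new argument, and
Section~\ref{sec:algorithm} derives the algorithm from it.

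\section{Orbit-finite sets}\label{sec:sets}

We use $\Rat$ as the set of atoms in both settings. For the \emph{equality
atoms}, an \emph{automorphism} is any permutation of $\Rat$; this structure is
isomorphic to the usual $(\mathbb N,=)$. For the \emph{ordered atoms}, it is an
increasing permutation. Any increasing bijection between finite subsets of
$\Rat$ extends, piecewise linearly, to an increasing permutation.

Let the automorphisms act on a set $X$. A set $S$ of atoms \emph{supports} an
element, or a subset, of $X$ if that element or subset is mapped to itself by
all automorphisms that fix $S$ pointwise. A subset is \emph{equivariant} if the
empty set supports it, and a function is equivariant if it commutes with all
automorphisms. We call $X$ \emph{orbit-finite} if it has finitely many orbits
and each element has a finite support. (Thus all orbit-finite sets in this paper
are equivariant.) Its \emph{atom dimension} is the least $k$ such that each
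element has a support of size at most~$k$.

If the entries of a tuple $\bar a$ support $x$, then automorphisms that agree on
$\bar a$ agree on $x$. Hence
\begin{equation}\label{eq:names}
  \pi(\bar a)\ \longmapsto\ \pi(x)
\end{equation}
is a well-defined equivariant surjection from the orbit of $\bar a$ to the orbit
of~$x$.

We use one standard fact without proof: for equality and ordered atoms, an
element with a finite support has a least finite support with respect to
inclusion~\cite[Sec.~9]{BKL}. Necessarily, $\pi$ maps the least support of $x$
to that of $\pi(x)$. The fact is needed only in the following lemma, which
serves Section~\ref{sec:algorithm}.

\begin{lemma}\label{lem:supports}
Let $X$ be orbit-finite, with $n$ orbits and atom dimension at most $k$, and let
$S$ be a nonempty finite set of atoms.
\begin{itemize}
\item[(i)] At most $n|S|^k$ elements of $X$ are supported by $S$.
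\item[(ii)] If $S$ supports a finite set $Y\subseteq X$, then it supports each
            element of $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Fix $x\in X$, and let $\bar a$ list its least support. If $S$ supports
$\pi(x)$, then $\pi(\bar a)$ is a tuple over $S$, and this tuple determines
$\pi(x)$. So each orbit contributes at most $|S|^k$ elements.

(ii) Suppose that the least support of some element of $Y$ contains an atom
$a\notin S$. The automorphisms that fix $S$ pointwise send $a$ to infinitely
many atoms. Each of these lies in the least support of an element of $Y$, which
is impossible since $Y$ is finite.
\end{proof}

\section{Weighted orbit-finite automata}\label{sec:automata}

Fix an arbitrary field $\field$, on which automorphisms act trivially. We recall
the equivariant case of~\cite[Def.~3.1]{BFKM}.

\begin{definition}[Weighted orbit-finite automaton]
An \emph{equivariant weighted orbit-finite automaton} is given by an
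orbit-finite set $Q$ of states, an orbit-finite alphabet $\Sigma$, and
equivariant functions
\[
  \underbrace{I\colon Q\to\field}_{\text{initial weights}}\qquad
  \underbrace{\delta\colon Q\times\Sigma\times Q\to\field}_{\text{transition weights}}\qquad
  \underbrace{F\colon Q\to\field}_{\text{final weights}}.
\]
It must be \emph{non-guessing}: the set $\{q: I(q)\ne0\}$ is finite, and so is
$\{q:\delta(p,\sigma,q)\neq0\}$ for all $p\in Q$ and $\sigma\in\Sigma$. The
weight of a word $\sigma_1\cdots\sigma_\ell$ is the sum, over all runs
$q_0,\dots,q_\ell\in Q$, of
\[
  I(q_0)\,\delta(q_0,\sigma_1,q_1)\cdots
  \delta(q_{\ell-1},\sigma_\ell,q_\ell)\,F(q_\ell).
\]
Two automata over $\Sigma$ are \emph{equivalent} if they give each word the same
weight.
\end{definition}

\begin{theorem}[{\cite[Thm.~3.5]{BFKM}}]\label{thm:main}
Over the equality atoms and over the ordered atoms, a deterministic algorithm
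decides whether two equivariant weighted orbit-finite automata are equivalent in
time
\[
  2^{\poly(k)}\cdot n^{O(k)},
\]
where $n$ is the total number of orbits of states, and $k$ bounds the atom
dimension of both state sets. The problem is therefore in \textsc{ExpTime}, and
in polynomial time for each fixed~$k$.
\end{theorem}

We spell out how the running time is measured. States and letters are named by
an orbit and a tuple of atoms, as in~\eqref{eq:names}. Weights, and equality of
named elements, depend only on the orbits and on the relative order of the atoms
involved, so they can be given by finite tables. Field operations have unit
cost; over $\Rat$ one can also count bit operations, at an extra factor
polynomial in the size of the weights. As in~\cite{BFKM}, the alphabet does not
appear in the bound. To account for it, suppose that it has $s$ orbits and atom
dimension at most $d$, where we take $k,d\geq1$. We shall prove the bound
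\begin{equation}\label{eq:time}
  2^{\poly(k+d)}\cdot n^{O(k+d)}\cdot\poly(s).
\end{equation}
This gives the theorem both when the alphabet is fixed and when its size is
counted in $n$ and~$k$.

Take the disjoint union of the two automata, and negate the final weights of the
second. The result has $n$ orbits of states and atom dimension at most $k$, and
it computes the difference of the two weights. It thus suffices to decide
whether one automaton is \emph{zero}, meaning that every word has weight~$0$.

\section{Finite length property}\label{sec:length}

Write $\lin X$ for the vector space of finite formal linear combinations of
elements of $X$, with coefficients in $\field$. If automorphisms act on $X$,
then they act linearly on $\lin X$.

\begin{definition}[Length]
We denote by $\length(\lin X)$ the supremum of those $\ell$ for which $\lin X$
has a chain $V_0\subsetneq V_1\subsetneq\dots\subsetneq V_\ell$ of equivariant
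subspaces.
\end{definition}

\subsection{Increasing tuples}

In this subsection the atoms are ordered. Fix a finite set $J$, on which
automorphisms act trivially, and put
\[
  P_k=\{(j,a_1,\dots,a_k): j\in J,\ a_1<\dots<a_k\}.
\]
Let $k\geq1$. For $c\in\lin P_{k-1}$ and an atom $a$, write $c<a$ if all atoms
that occur in $c$ are smaller than $a$. In that case, let $c\cdot a\in\lin P_k$
be the result of appending $a$ to each tuple in $c$. Grouping tuples by their
last atom, we write each $v\in\lin P_k$ uniquely as
\begin{equation}\label{eq:expansion}
  v=c_1\cdot a_1+\dots+c_m\cdot a_m,
  \qquad a_1<\dots<a_m,\quad c_i\neq0,\quad c_i<a_i.
\end{equation}
Put $\csum(v)=c_1+\dots+c_m$. This map just erases the last coordinate, so it is
linear and equivariant.

With an equivariant subspace $V\subseteq\lin P_k$ we associate its image
$\csum(V)$, and the set
\[
  \lead(V)=\{c\in\lin P_{k-1}:\ c\cdot b-c\cdot a\in V
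  \text{ for all atoms $a,b$ with } c<a<b\}.
\]
Here ``for all'' can be replaced by ``for some'', because any two such pairs
$(a,b)$ are related by an automorphism that fixes the atoms of $c$. Both
$\csum(V)$ and $\lead(V)$ are equivariant subspaces of $\lin P_{k-1}$ (to add
two elements of $\lead(V)$, take $a,b$ above both), and both are monotone
in~$V$.

\begin{lemma}\label{lem:key}
Let $U\subseteq V$ be equivariant subspaces of $\lin P_k$. If
$\csum(U)=\csum(V)$ and $\lead(U)=\lead(V)$, then $U=V$.
\end{lemma}
\begin{proof}
Suppose that there is some $v\in V\setminus U$. After subtracting a vector of
$U$ with the same sum, we have $\csum(v)=0$. Among all $v\in V\setminus U$ with
sum zero, choose one with the least $m$ in~\eqref{eq:expansion}. Since $v$ is
nonzero and its sum is zero, $m\geq2$. The atom $a_m$ is the largest one in $v$,
and it occurs in no $c_i$. So some automorphism $\pi$ moves $a_m$ to an atom
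$b>a_m$ and fixes all other atoms of $v$. Then
\[
  c_m\cdot b-c_m\cdot a_m=\pi(v)-v\in V,
\]
and hence $c_m\in\lead(V)=\lead(U)$.

Because $c_m=-(c_1+\dots+c_{m-1})$, we have $c_m<a_{m-1}$. By the definition of
$\lead(U)$, the vector $u=c_m\cdot a_m-c_m\cdot a_{m-1}$ therefore belongs to
$U$. Now
\[
  v-u=c_1\cdot a_1+\dots+c_{m-2}\cdot a_{m-2}+(c_{m-1}+c_m)\cdot a_{m-1}
\]
lies in $V\setminus U$, has sum zero, and has fewer than $m$ terms. This
contradicts the choice of~$v$.
\end{proof}

Apply $\csum$ and $\lead$ to a strictly increasing chain of equivariant
subspaces of $\lin P_k$. This yields two chains in $\lin P_{k-1}$, and by the
lemma each step is strict in at least one of them. Thus
$\length(\lin P_k)\leq2\length(\lin P_{k-1})$. Since $\lin P_0$ has dimension
$|J|$, we conclude that
\begin{equation}\label{eq:length}
  \length(\lin P_k)\leq|J|\cdot2^k.
\end{equation}

\subsection{Equality and ordered atoms}

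\begin{theorem}\label{thm:length}
Let $Q$ be orbit-finite, with $n$ orbits and atom dimension at most $k$. Then
$\length(\lin Q)$ is at most $n\,2^k$ for the ordered atoms, and at most
$n\,k!\,2^k$ for the equality atoms.
\end{theorem}
\begin{proof}
In each orbit of $Q$, choose an element and an increasing $k$-tuple whose
entries support it. For the ordered atoms, the orbit of this tuple consists of
all increasing $k$-tuples. For the equality atoms, it consists of all
non-repeating $k$-tuples; under increasing permutations, these form $k!$ copies
of the set of increasing $k$-tuples. So the maps~\eqref{eq:names} give a
surjection $P_k\to Q$ that commutes with increasing permutations, with $|J|=n$
or $|J|=n\,k!$ respectively.

Extend it to a linear surjection $\lin P_k\to\lin Q$. Taking inverse images
turns a strict chain of equivariant subspaces of $\lin Q$ into a strict chain of
subspaces of $\lin P_k$ that are equivariant over the ordered atoms. Now
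apply~\eqref{eq:length}.
\end{proof}

\begin{remark}
Although we do not need it, equality holds in~\eqref{eq:length}. For an
equivariant subspace $W\subseteq\lin P_{k-1}$, let $\widehat W$ be the
equivariant subspace of vectors~\eqref{eq:expansion} with sum zero and all
$c_i\in W$. Then $\lead(\widehat W)=W$. As $\csum$ is surjective, a chain
$0=W_0\subsetneq\dots\subsetneq W_\ell=\lin P_{k-1}$ gives one that is twice as
long:
\[
  \widehat W_0\subsetneq\dots\subsetneq\widehat W_\ell
  =\csum^{-1}(W_0)\subsetneq\dots\subsetneq\csum^{-1}(W_\ell).
\]
\end{remark}

\section{The equivalence algorithm}\label{sec:algorithm}

Let $\Aa$ be the automaton to be tested for being zero, with parameters
$n,k,s,d$ as in Section~\ref{sec:automata}. Since $\Aa$ is non-guessing, $I$ can
be seen as a vector of $\lin Q$, and each letter $\sigma$ defines a linear map
\[
  \delta_\sigma\colon\lin Q\to\lin Q,\qquad
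  p\mapsto\sum_{q\in Q}\delta(p,\sigma,q)\,q.
\]
For a word $w$, let $\delta_w$ apply the maps of its letters in turn, and call
$[w]=\delta_w(I)$ the \emph{configuration} of $w$. With $F$ extended linearly,
the weight of $w$ is $F([w])$. Equivariance of $\Aa$ gives
$[\pi(w)]=\pi([w])$, and so $w$ and $\pi(w)$ have the same weight.

\begin{lemma}\label{lem:short}
If $\Aa$ is not zero, then some word of length less than $n\,k!\,2^k$ has
nonzero weight.
\end{lemma}
\begin{proof}
Let $w$ be a shortest word of nonzero weight, and let $\ell$ be its length. The
configurations of words of length less than $i$ span an equivariant subspace
$V_i\subseteq\lin Q$. For $0\leq i\leq\ell$, write $w=xy$ with $|x|=i$. The
linear map $F\circ\delta_y$ vanishes on $V_i$, by minimality of $w$, but not on
$[x]\in V_{i+1}$. Thus $V_0\subsetneq\dots\subsetneq V_{\ell+1}$, and
Theorem~\ref{thm:length} gives $\ell+1\leq n\,k!\,2^k$.
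\end{proof}

Put $N=d\,n\,k!\,2^k$ and $S=\{1,\dots,N\}$. Let $\Aa_S$ be the restriction of
$\Aa$ to the states and letters supported by $S$. By
Lemma~\ref{lem:supports}(i), it is a finite weighted automaton with at most
$nN^k$ states and at most $sN^d$ letters.

\begin{lemma}\label{lem:finite}
The automaton $\Aa$ is zero if and only if $\Aa_S$ is zero.
\end{lemma}
\begin{proof}
The finite set $\{q:I(q)\neq0\}$ is supported by $S$. So is the finite set
$\{q:\delta(p,\sigma,q)\neq0\}$, whenever $S$ supports $p$ and $\sigma$. By
Lemma~\ref{lem:supports}(ii), a run of nonzero weight that reads only letters of
$\Aa_S$ visits only states of $\Aa_S$. The two automata therefore agree on all
words over the alphabet of $\Aa_S$. In particular, if $\Aa$ is zero then so is
$\Aa_S$.

If $\Aa$ is not zero, take the word $w$ from Lemma~\ref{lem:short}. Its letters
have a common support of at most $N$ atoms, which some automorphism $\pi$ maps
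into $S$. Then $\pi(w)$ is a word over the alphabet of $\Aa_S$, and its weight
is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct $\Aa_S$ by enumerating the names of states and letters that use only
atoms from $S$, removing duplicates, and looking up the weights. Then run the
classical test on $\Aa_S$. Start with a queue that holds the initial vector.
Take vectors from the queue until it is empty; whenever one lies outside the
span of those stored so far, store it and add its images under all letters to
the queue. At most $nN^k$ vectors are stored. They are configurations, and their
span contains the initial vector and is closed under all letters, so it contains
every configuration. Hence $\Aa_S$ is zero exactly when $F$ vanishes on the
stored vectors. By Lemma~\ref{lem:finite}, this decides whether $\Aa$ is zero.

With Gaussian elimination for the span tests, the running time is polynomial in
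$s\,n\,N^{k+d}$, which is within~\eqref{eq:time}. Each vector in the queue is
the configuration of a word of length at most $nN^k$, so over $\Rat$ the numbers
involved have bit size polynomial in the size of~$\Aa_S$.
\end{proof}

\end{document}
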